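# Blowup algebras of Hankel determinantal ideals with any number of zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a generic Hankel matrix in characteristic zero and set any block of consecutive variables to zero. We prove that every nonzero ideal of minors of the resulting matrix has linear powers, is of fiber type, and has Cohen–Macaulay Rees algebra and special fiber. For submaximal minors of a square matrix with zeros in the corner, we find the minimal equations, multiplicity and regularity of the special fiber for every number of zeros.

## 1. Introduction

Let $K$ be a field of characteristic zero. Let $\tilde I\subset\tilde S=K[x_1,\dots,x_{n+m-1}]$ be the ideal of maximal minors of the $n\times m$ Hankel matrix $H=(x_{i+j-1})$, where $n\le m$. By a lemma of Gruson and Peskine (see [CMRS, §1]), every ideal of minors of a generic Hankel matrix has this form. The case $m=n+2$ gives the submaximal minors of the square matrix of size $n+1$.

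Setting the last $r$ variables to zero gives an ideal $I$, with Rees algebra $\mathcal R$ and special fiber $\mathcal F$. We say that $I$ has *linear powers* if every $I^k$ has a linear resolution. It is of *fiber type* if the equations of $\mathcal F$ and of the symmetric algebra together define $\mathcal R$.

### Previous results

The case $r=0$ is known, and we use it in the following form.

**Theorem 0** (Conca [Co]; see also Nam [Na] and Lin–Shen [LS, §2]). *The Rees algebra $\tilde{\mathcal R}$ of $\tilde I$ is normal, Cohen–Macaulay and of fiber type. The special fiber $\tilde{\mathcal F}$ is Cohen–Macaulay and defined by quadrics.*

For $n=2$, Ramkumar and Sammartano [RS] proved that $\mathcal R$ and $\mathcal F$ are Cohen–Macaulay and Koszul.

For $m=n+2$ and $1\le r\le n-1$, Cunha, Mostafazadehfard, Ramos and Simis asked whether $\mathcal F$ and $\mathcal R$ are Cohen–Macaulay and whether $I$ is of fiber type [CMRS, Question 2.9]. The best results we know of are due to Ansaldi, Lira, Mostafazadehfard, Saloni and Seccia [ALMSS]:

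- For $r=1$ and $r=n-1$, they find the equations of $\mathcal F$ and prove that it is Cohen–Macaulay.
- For $r=1$, they deduce fiber type and linear powers from [BCV].

They conjecture that $\mathcal F$ is always defined by the Plücker relations and relations of degree $n-r+1$. They also ask about fiber type and linear powers for $r\ge2$.

### New results

We settle these questions. The structural results hold for all $m$ and for a larger class of linear sections.

Put $A=K[z_0,z_1]$, $d=n+m-2$ and $N=d+1-r$. Identify $x_i$ with $z_0^{d+1-i}z_1^{i-1}\in A_d$, so that $H$ is the multiplication table $A_{n-1}\otimes A_{m-1}\to A_d$. For $0\ne F\in A_N$, set
$$S=\operatorname{Sym}(A_d/FA_{r-1}),\qquad I=\tilde IS .$$
The ring $S$ has $N$ variables. The choice $F=z_1^N$ kills the last $r$ variables, and the other monomials kill the other blocks of $r$ consecutive variables.

**Theorem A.** *Let $2\le n<m$, $1\le r\le n-1$ and $0\neq F\in A_N$.*

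1. *$I$ has linear powers, and the Betti numbers of $I^k$ do not depend on $F$.*
2. *$I$ is of fiber type.*
3. *$\mathcal R$ and $\mathcal F$ are Cohen–Macaulay.*
4. *$\mathcal F$ is defined by equations of degree at most $n-r+1$.*

The numerical hypotheses lose nothing in (1)–(3). The cases $n=1$ and $n=m$ are trivial. If $r\ge n$, that is $N<m$, choose a linear form $\ell\nmid F$. Multiplication by $\ell^{m-N}$ identifies $A_{N-1}$ with $(A/F)_{m-1}$, and $(A/F)_{n+N-2}$ with $(A/F)_d$. So we may replace $m$ by $N$, and $I=0$ if $N<n$. Thus Theorem A gives the first statement of the abstract.

**Theorem B.** *In Theorem A, let $m=n+2$. The ideal of $\mathcal F$ is minimally generated by the $\binom{n+2}4$ Plücker quadrics and $\binom{2n+1-r}{r-1}$ forms of degree $n-r+1$. Moreover*
$$e(\mathcal F)=\frac{(2n-r)!}{(n-r)!^2}\sum_{i=0}^r\frac{r+1-2i}{i!\,(r-i)!\,(n+1-i)},$$
$$a(\mathcal F)=-2-\lfloor r/2\rfloor,\qquad \operatorname{reg}\mathcal F=2n-1-\lfloor 3r/2\rfloor .$$
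*For $F=z_1^N$, the forms of degree $n-r+1$ are the coordinates of $\gamma_0\wedge\dots\wedge\gamma_{n-r}$, where*
$$\gamma_u=\sum_{1\le i<j\le n+2}(-1)^{i+j}\,T_{ij}\;\mathbf e_{i+u}\wedge \mathbf e_{j+u}.$$
*Here $T_{ij}$ stands for the minor omitting columns $i,j$, the vectors $\mathbf e_1,\dots,\mathbf e_N$ are a basis of $K^N$, and $\mathbf e_{N+1}=0$.*

In the first case left open in [ALMSS], namely $n=4$ and $r=2$, there are 15 quadrics and 7 cubics, and the multiplicity is 69. We do not address the Gröbner basis and gradient map statements of [ALMSS].

**Method.** We resolve $I^k$ by global sections of a Koszul complex, as in the Kempf–Lascoux–Weyman technique [We]. The base is a subscheme of a projective bundle over one of Thaddeus's spaces of stable pairs [Th] in genus zero. The vanishing theorems come from Teleman's weight method [Te, HL], which was used for quiver moduli in [BBFPR] and for stable pairs in [TT].

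All assertions are unaffected by field extension, so we assume that $K$ is algebraically closed. We identify divided and symmetric powers, and we put
$$c=m-n,\qquad D=d+2=n+m,\qquad h=r-1=d-N,\qquad b=N-h .$$

## 2. A space of pairs

Let $\Lambda_{-1}$ and $\Lambda_0$ be vector spaces of dimensions $D$ and $D+2$. Put
$$X=\operatorname{Hom}(\Lambda_{-1},\Lambda_0\otimes A_1)\oplus\Lambda_0,\qquad G=GL(\Lambda_{-1})\times GL(\Lambda_0).$$
A point of $X$ is a Kronecker module with a section $\phi\in\Lambda_0$. We view the module as a complex
$$\mathcal V=[\Lambda_{-1}\otimes\mathcal O(-1)\to\Lambda_0\otimes\mathcal O]$$
on $\mathbb P^1$ in degrees $-1,0$. It has rank $2$ and degree $D$.

The indecomposable Kronecker modules are $\mathcal O(e)$ for $e\ge0$, the indecomposable torsion sheaves, and $\mathcal O(-e)[1]$ for $e\ge1$. Call a module *low* if it is a sum of bundles $\mathcal O(e)$ with $0\le e\le m$, and *high* if it has no such summand. There are no nonzero maps from high modules to low ones. Hence submodules of low modules are low, and quotients of high modules are high. The additive function $\theta=\deg-(m+\frac12)\operatorname{rk}$ is negative on nonzero low modules and positive on nonzero high ones.

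Let $X'\subset X$ be the open set where $\mathcal V$ is low. Let $X''\subset X'$ be the open set where $\mathcal V/\phi$ is high. This means that $\phi\ne0$ and $\phi$ has at most $n-1$ zeros.

Extend $\theta$ to the framed Kronecker quiver by giving the framing vertex weight $-\theta(\mathcal V)$. Then $X''$ is both the stable and the semistable locus. By King [Ki], $G$ acts freely on $X''$, and $M=X''/G$ is a smooth projective variety. Its dimension is $\dim X-\dim G=d$, and its canonical bundle is
$$\omega=\det X^*=(\det\Lambda_{-1})^{2D+4}(\det\Lambda_0)^{-2D-1}.$$

Let $\pi$ denote projection along $\mathbb P^1$. On $X$ define
$$\mathcal H_a=(R\pi_*\mathcal V(-a-2))^\vee,\qquad \mathcal D_j=\det\mathcal H_{d+1-j},\qquad L=\mathcal D_n .$$
For $a\ge0$, the complex $\mathcal H_a$ consists of free modules in degrees $-1,0$. The line bundle $\delta=\mathcal D_{j+1}\mathcal D_j^{-1}$ does not depend on $j$.

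On $X'$ put $\mathcal E=\mathcal V^*$, and regard $\phi$ as a map $\mathcal E\to\mathcal O$. Duality gives $\mathcal H_a=R\pi_*\mathcal E(a)[1]$. Hence $\det\mathcal E=\delta\boxtimes\mathcal O(-D)$. Since $\mathcal E$ has rank two, it follows that
$$\mathcal H_a^\vee\cong\delta^{-1}\otimes\mathcal H_{d-a}[-1]\qquad\text{on }X'. \tag{1}$$

For $a\ge m-1$, the complex $\mathcal H_a[-1]=\pi_*\mathcal E(a)$ is a vector bundle on $X'$, and $\phi$ maps it to $A_a\otimes\mathcal O$. We use
$$U=\pi_*\mathcal E(m-1),\qquad B=\pi_*\mathcal E(N),\qquad W=\pi_*\mathcal E(d).$$
Their ranks are $c,b,d$, and their determinants are $L^{-1},\mathcal D_r^{-1},\mathcal D_1^{-1}$.

At a point of $M$, let $Z$ be a form defining the zeros of $\phi$, of degree $e\le n-1$. There is an extension
$$0\to\mathcal O(e-D)\to\mathcal E\to\mathcal O(-e)\to0, \tag{2}$$
which is nonsplit because $D-e>m$. The point is determined by $[Z]$ and the extension class $[y]\in\mathbb P(A_{d-2e}^*)$. From (2),
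$$\phi(W)=\ker y\quad(e=0),\qquad \phi(W)=ZA_{d-e}\quad(e\ge1). \tag{3}$$
Sequence (2) also shows that $U\to A_{m-1}\otimes\mathcal O_M$ is a subbundle. So the Plücker coordinates generate $L$. Let $\mathsf P=\operatorname{Sym}(\wedge^nA_{m-1})$ be the polynomial ring on them.

## 3. Vanishing on $M$

Let $\lambda$ be a one-parameter subgroup of $G$ with weights in $\{-1,0,1\}$ on $X$ and on $\mathfrak g=\operatorname{Lie}G$. Write $X^-,X^0,X^+$ and $\mathfrak g^-,\mathfrak g^0,\mathfrak g^+$ for the weight spaces. Let $G^0\subset P$ be the subgroups with Lie algebras $\mathfrak g^0\subset\mathfrak g^0\oplus\mathfrak g^+$.

A *stratum* is a locally closed subvariety $\Sigma=G\times_P(\Sigma^0\times X^+)$ of $X$, where $\Sigma^0\subset X^0$ is open and $G^0$-stable. Its normal bundle $\mathcal N$ restricts on $\Sigma^0$ to $X^-/\mathfrak g^-$. Let $\eta$ be its codimension. The next lemma is the argument of [Te].

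**Lemma 1.** *Let $\mathcal G$ be an equivariant perfect complex on an invariant open set in which $\Sigma$ is closed. Then $H^q_\Sigma(\mathcal G)^G=0$ provided that, for all $a,a',i\ge0$,*
$$H^{q-\eta-i}\big(\Sigma^0,\ \mathcal G\otimes\det\mathcal N\otimes\operatorname{Sym}^a\mathcal N\otimes\operatorname{Sym}^{a'}(X^+)^*\otimes\wedge^i(\mathfrak g^+)^*\big)^{G^0}=0. \tag{4}$$
*This holds for all $q$ if the $\lambda$-weights of $\mathcal G|_{\Sigma^0}$ are less than $\eta$.*

*Proof.* Filter local cohomology by order of pole. The graded pieces are $R\Gamma(\Sigma,\mathcal G\otimes\det\mathcal N\otimes\operatorname{Sym}^a\mathcal N)[-\eta]$. The $G$-equivariant cohomology of $\Sigma$ is the $P$-equivariant cohomology of $\Sigma^0\times X^+$. Use the Chevalley–Eilenberg complex for the unipotent radical of $P$, and filter by powers of the ideal of $\Sigma^0$. This filtration is finite in $\lambda$-weight zero, and it yields the groups (4). Finally, $\det\mathcal N$ has weight $-\eta$, and the factors following it in (4) have weight at most $0$. ∎

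We stratify $X\setminus X''$ by the dimension vector of a module $C$, of rank $\kappa$ and degree $\epsilon$.

**Type I.** On $X\setminus X'$, let $C$ be the maximal high submodule of $\mathcal V$, and let $\lambda$ scale $C$ with weight $1$. We have $\epsilon\ge1$ and $\epsilon>m\kappa$. Also $\kappa\le1$, since $\mathcal V$ itself is not high. Counting $\dim X^--\dim\mathfrak g^-$ gives
$$\eta=2\epsilon-\kappa(D+2-\kappa).$$

**Type II.** On $X'\setminus X''$, let $C$ be the maximal low quotient of $\mathcal V/\phi$, and let $\lambda$ scale $C$ with weight $-1$. If $\phi$ has $e$ zeros, where $n\le e\le m$, then $C=\mathcal O(D-e)$ and $\eta=e$. If $\phi=0$, then $C=\mathcal V$ and $\eta=D+2$.

To see that these are strata, note that $C$ is the unique submodule maximizing $\theta$ in type I. In type II it is the unique quotient killing $\phi$ that minimizes $\theta$. Remove type I and then type II, each in order of decreasing $|\theta(C)|$. Over the open set remaining at each stage, the proper map $G\times_P(X^0\oplus X^+)\to X$ is injective by this uniqueness. It is unramified because there are no maps from high modules to low ones. So it is a closed embedding.

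If a summand $C$ of $\mathcal V$ is scaled with weight $1$, the resulting *$C$-weights* are
$$\mathcal H_a:\ 0\text{ or }-1,\qquad \mathcal D_j:\ \kappa(D-j)-\epsilon,\qquad \omega:\ 3\epsilon-(2D+1)\kappa .$$
By Lemma 1, removing a stratum does not change invariant cohomology if every $C$-weight $\mathrm{wt}$ satisfies $\eta-\mathrm{wt}>0$ in type I, or $\eta+\mathrm{wt}>0$ in type II.

**Proposition 2.** *Let $\mathcal H=\mathcal H_{a_1}\otimes\dots\otimes\mathcal H_{a_v}$, with $v\ge0$ and all $a_t\ge0$. The following have no cohomology in positive degrees on $M$:*

*(a) $L^k\mathcal D_s^{-1}\otimes\mathcal H$, for $k\ge0$ and $v<s\le m-1$;*

*(b) $\omega L^k\mathcal D_s\otimes\mathcal H$, for $k,s\ge1$ and $s+v\le n-1$;*

*(c) $L^k\otimes\wedge^iW$, for $k,i\ge0$.*

*For invariant cohomology on $X'$, statement (a) holds for $1\le s\le m-1$ and all $v$.*

*Proof.* The complexes in (a) and (b) lie in degrees $\le0$ on the affine space $X$. So it suffices to check the weight inequalities.

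(a) In type I,
$$\eta-\mathrm{wt}\ge k(\epsilon-m\kappa)+\epsilon-\kappa(s+2-\kappa). \tag{5}$$
This is positive for $\kappa\le0$. For $\kappa=1$ it is at least $\epsilon-s-1\ge m-s>0$. This proves the statement on $X'$.

In the two cases of type II, $\eta+\mathrm{wt}$ is at least $k(e-n)+s-v$ and $kc+2s+2-v$ respectively. Both are positive.

(b) In type I, $\eta-\mathrm{wt}\ge k(\epsilon-m\kappa)+\kappa(s-1+\kappa)$. This is positive for $\kappa\ge0$. For $\kappa<0$ it is at least $\epsilon+|\kappa|(m-s+1)>0$.

In the two cases of type II, $\eta+\mathrm{wt}$ is at least
$$D-1-e-s-v+k(e-n)\ge c\qquad\text{and}\qquad kc+D-2s-v>0 .$$

(c) For $i=0$, note that $L$ has negative $C$-weight in type I and nonnegative $C$-weight in type II.

For $1\le i\le d$, put $v=d-i$ and $s=v+1\le d$. By (1), $\wedge^iW=\mathcal D_s^{-1}\otimes\wedge^v\mathcal H_0$ on $X'$, where $\wedge^v\mathcal H_0$ is the alternating summand of $\mathcal H_0^{\otimes v}$. The proof of (a) applies except in type I with $\kappa=1$.

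If $\epsilon=D$, then (5) is still at least $D-s-1>0$. If $\epsilon<D$, the weight-zero part of $\mathcal H_0$ is the vector space $H^0(\mathcal O(D-\epsilon-2))^*$, of dimension $D-\epsilon-1$. So $\wedge^v\mathcal H_0$ has weights at most $D-\epsilon-s$. Therefore $\eta-\mathrm{wt}\ge2\epsilon-D-1>0$. ∎

## 4. Imposing the linear section

Let $\rho:\mathbb P\to M$ be the bundle of lines $[\psi]$ in $B$. It has dimension $d+b-1=2N-1$. Let $Y\subset\mathbb P$ be the zero scheme of
$$\mathcal O(-1)\to B\xrightarrow{\phi}A_N/KF .$$
Multiplication makes $A_h\otimes\mathcal O(-1)$ a subbundle of $W$ on $\mathbb P$. The quotient $\overline W$ has rank $N-1$. On $Y$, the map $\phi$ induces $\overline W\to S_1\otimes\mathcal O_Y$, where $S_1=A_d/FA_h$.

Call a form $E$ *apolar* to $x\in A_d^*=\operatorname{Spec}\tilde S$ if $x(EA_{d-\deg E})=0$. Thus $\operatorname{Spec}S$ consists of the $x$ to which $F$ is apolar. Let $\mu(x)$ be the least degree of a nonzero apolar form. Two forms whose degrees sum to at most $d+1$ generate the same subspace of $A_d$ as their gcd. So if both are apolar to $x$, their gcd is too.

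The set $\Omega=\{x:\mu(x)\ge n\}$ is the locus where $H(x)$ has rank $n$. For the extension (2) with $e=0$ and $y=x$, the connecting map $A_{m-1}\to A_{n-1}^*$ is $H(x)$, and its cokernel is $H^1(\mathcal E(m-1))$. So this extension defines a point of $M$ exactly when $x\in\Omega$. We obtain a morphism $\iota:\Omega\to M$ onto the dense locus $e=0$, with $\iota^*U=\ker H$.

**Lemma 3.** *Let $E$ be a nonzero form of degree $\mu=\mu(x)$ apolar to $x$. Let $M_x$ be the zero scheme of $x\circ\phi:W\to\mathcal O_M$.*

*(a) If $\mu\ge n$, then $M_x$ is supported at $\iota(x)$. If $\mu<n$, then $E\mid Z$ on $M_x$, and $\dim M_x\le d-2\mu$.*

*(b) The locus with a given $\mu<n$ has codimension at least $d+1-2\mu$ in $A_d^*$. The same holds in $\operatorname{Spec}S$ if $\mu\ge r$. If $\mu<r$ and $x\in\operatorname{Spec}S$, then $E\mid F$, and the locus has codimension at least $N-\mu$ in $\operatorname{Spec}S$.*

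*(c) The locus in $Y$ where $\deg\gcd(Z,F)=g$ has dimension at most $N-1-g$.*

*Proof.* (a) Use (3) and the remark on gcds. For a given $e$, the pairs $([Z],[y])$ with $E\mid Z$ depend on $(e-\mu)+(d-2e)\le d-2\mu$ parameters.

(b) Both $[E]$, and $x$ given $E$, depend on $\mu$ parameters. This proves the first claim.

Now let $x\in\operatorname{Spec}S$. The $[E]$ with $\deg\gcd(E,F)=g$ depend on at most $\mu-g$ parameters. The image of $FA_h$ in $A_d/EA_{d-\mu}$ has dimension $\min(r,\mu-g)$, so $x$ has $\max(\mu-r,g)$ parameters. The total is at most $\max(2\mu-r,\mu)$, which gives both bounds. If $\mu<r$, then $\mu+N\le d$, so $E\mid F$ by minimality.

(c) Fix $e$, and suppose first that $\phi(\psi)\ne0$. Scale $\psi$ so that $\phi(\psi)=F$. Then $Z\mid F$, so $g=e$ and there are finitely many $[Z]$. By (2), lifting $F/Z$ imposes $\max(r-e,0)$ independent linear conditions on $y$, namely $y((F/Z)A_{r-1-e})=0$. The lifts form an affine space of dimension $\max(e-r,0)$. The total is at most $(d-2e)+(e-r)=N-1-g$.

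If $\phi(\psi)=0$, then $[\psi]\in\mathbb P(A_{e-r-1})$. The total is at most
$$(e-g)+(d-2e)+(e-r-1)=N-2-g.\qquad∎$$

By (c), $Y$ is the zero scheme of a regular section. So it is Cohen–Macaulay of dimension $N-1$.

Define $\mathcal G_i$ on $M$ by the exact triangle
$$\mathcal G_i\to\wedge^iW\to R\rho_*(\wedge^i\overline W|_Y). \tag{6}$$
The next proposition is the key step. It transfers information from $\tilde I$ to $I$.

**Proposition 4.** *$H^q(M,\mathcal G_i\otimes L^k)=0$ if $k\ge0$ and $q>0$, and also if $k<0$ and $q<N$.*

*Proof.* **Step 1.** Resolve $\mathcal O_Y$ by its Koszul complex, whose terms are sums of $\mathcal O(-l)$ for $0\le l\le N$. Resolve $\wedge^i\overline W$ by the bundles $\wedge^{i-j}W\otimes\operatorname{Sym}^jA_h\otimes\mathcal O(-j)$. The term $l=j=0$ pushes forward to $\wedge^iW$. For $a\ge1$,
$$R\rho_*\mathcal O(-a)=\mathcal D_r^{-1}\otimes\operatorname{Sym}^{a-b}B\,[1-b].$$
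Hence $\mathcal G_i$ is an iterated extension of copies of complexes $\mathcal C_l$, for $0\le l\le N$. In homological degree $f\ge0$, the complex $\mathcal C_l$ has the term
$$\mathcal D_r^{-1}\otimes\wedge^{u-f}W\otimes\operatorname{Sym}^fB\otimes\operatorname{Sym}^{f+b-l}A_h,\qquad u=i+l-b. \tag{7}$$
Its differential is the action of the multiplication tensor in $W\otimes B^*\otimes A_h^*$.

**Step 2.** We exchange the roles of $B$ and $A_h$. On $M\times\mathbb P^h$, with $\mathbb P^h=\mathbb P(A_h)$, let $\mathcal T$ be the quotient of $W$ by the subbundle $B\boxtimes\mathcal O(-1)$. Its fiber at a divisor $\Delta$ of degree $h$ is $H^0(\mathcal E(d)|_\Delta)$.

Resolve $(\wedge^u\mathcal T)(l-N-1)$ by the bundles
$$\wedge^{u-f}W\otimes\operatorname{Sym}^fB\otimes\mathcal O(l-N-1-f).$$
All these twists are negative, and $H^h(\mathcal O(l-N-1-f))=\operatorname{Sym}^{f+b-l}A_h$. Pushing forward to $M$ recovers the terms and differentials in (7):
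$$\mathcal C_l\cong\mathcal D_r^{-1}\otimes R\mathrm{pr}_{M*}\big((\wedge^u\mathcal T)(l-N-1)\big)[h].$$

**Step 3.** Let $\sigma:(\mathbb P^1)^h\to\mathbb P^h$ be the sum map. It is finite and flat, with relative canonical bundle $\sigma^*\mathcal O(h-1)$. By the trace map and duality, $\mathcal O$ is a direct summand of $\sigma_*\sigma^*\mathcal O(\nu)$ both for $\nu=0$ and for $\nu=h-1$. So, for either $\nu$, the complex $\mathcal C_l$ is a direct summand of
$$\mathcal D_r^{-1}\otimes R\mathrm{pr}_{M*}\,\sigma^*\big((\wedge^u\mathcal T)(l-N-1+\nu)\big)[h]. \tag{8}$$

Adding the points of $\Delta$ one at a time filters $\sigma^*\mathcal T$, with rank two quotients
$$\mathcal T_t=\mathrm{pr}_t^*\mathcal E(d-t+1)\otimes\bigotimes_{t'<t}\mathrm{pr}_{t'}^*\mathcal O(-1),\qquad 1\le t\le h .$$
So $\sigma^*\wedge^u\mathcal T$ is filtered by the products $\bigotimes_t\wedge^{u_t}\mathcal T_t$, with $u_t\in\{0,1,2\}$.

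Apply the Künneth formula, and assign one unit of the shift $[h]$ to each factor $\mathbb P^1$. A factor with $u_t=0$ contributes a complex of vector spaces in degrees $-1,0$. A factor with $u_t=2$ contributes such a complex tensored with $\delta$. A factor with $u_t=1$ contributes $\mathcal H_{a_t}$, where
$$a_t=(d-t+1)-\sum_{t'>t}u_{t'}+(l-N-1+\nu)=l+\nu+\sum_{t'>t}(1-u_{t'}).$$
Thus (8) is an iterated extension of complexes
$$\mathcal D_s^{-1}\otimes\bigotimes_{u_t=1}\mathcal H_{a_t}\,[j]. \tag{9}$$
Here $s=r-\#\{t:u_t=2\}$. With $v=\#\{t:u_t=1\}$, we have $v<s\le r$ and $0\le j\le h-v$. Also $|a_t-l-\nu|\le h-1$.

**Step 4.** For $k\ge0$, choose $\nu=h-1$. Then all $a_t\ge0$, and Proposition 2(a) applies to (9).

For $k<0$, choose $\nu=0$. Then all $a_t\le d$. By Serre duality and (1), the $q$-th cohomology of (9) twisted by $L^k$ is dual to
$$H^{d-q-v-j}\Big(M,\ \omega L^{-k}\mathcal D_{s-v}\otimes\bigotimes_{u_t=1}\mathcal H_{d-a_t}\Big).$$
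If $q<N=d-h$, this degree is positive, and Proposition 2(b) applies. ∎

## 5. Resolutions of the powers

Define finitely generated graded $\mathsf P$-modules
$$\tilde{\mathsf T}_i=\bigoplus_{k\ge0}H^0(M,\wedge^iW\otimes L^k),\qquad \mathsf T_i=\bigoplus_{k\ge0}H^0(Y,\wedge^i\overline W\otimes L^k).$$
By Propositions 2(c) and 4, none of these bundles has higher cohomology, and the maps $\tilde{\mathsf T}_i\to\mathsf T_i$ are surjective.

The maps $W\to\tilde S_1$ and $\overline W\to S_1$ give Koszul differentials on $\tilde S\otimes\tilde{\mathsf T}_\bullet$ and $S\otimes\mathsf T_\bullet$. Let $\tilde{\mathbb F}^k$ and $\mathbb F^k$ be the summands with a given $k$. They are finite linear complexes of free modules.

**Proposition 5.** *$\tilde{\mathbb F}^k$ resolves $\tilde I^k$, and $\mathbb F^k$ resolves $I^k$, compatibly with the action of $\mathsf P$.*

*Proof.* We use the following criterion for a finite free complex $\mathbb F$ over a polynomial ring.

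$(\ast)$ *If for every $i\ge1$ the closed set $\{x:H_i(\mathbb F\otimes K(x))\ne0\}$ has codimension greater than $i$, then $\mathbb F$ is acyclic and $H_0(\mathbb F)$ is torsion-free.*

Indeed, at a nonzero prime $\mathfrak p$, the minimal model of $\mathbb F_{\mathfrak p}$ has length less than $\operatorname{ht}\mathfrak p$. So $(\ast)$ follows from the Peskine–Szpiro acyclicity lemma and the Auslander–Buchsbaum formula.

The fiber $\tilde{\mathbb F}^k\otimes K(x)$ computes the hypercohomology of $\operatorname{Kos}(W,x)\otimes L^k$ on $M$. Likewise, $\mathbb F^k\otimes K(x)$ computes that of $\operatorname{Kos}(\overline W,x)\otimes L^k$ on $Y$. In each case the base is Cohen–Macaulay, and its dimension equals the rank of the bundle. By depth sensitivity of Koszul complexes, $H_i$ of the fiber vanishes when $i$ exceeds the dimension of the zero scheme of $x$.

**The generic matrix.** Lemma 3(a),(b) verifies the hypothesis of $(\ast)$ for $\tilde{\mathbb F}^k$. The rank of $H_0(\tilde{\mathbb F}^k)$ is the length of $M_x$ for general $x$. Taking $k=0$, where $H_0$ is cyclic, shows that this length is $1$ for every $x\in\Omega$.

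The bundle $\iota^*L$ is trivialized by $H$, and the Plücker coordinates pull back to the minors. The complement of $\Omega$ has codimension at least $2$. So $\iota^*$ embeds $H^0(M,L^k)$ in $\tilde S_{nk}$. Since $\tilde{\mathsf T}_0$ is finite over $\mathsf P$ and $\tilde{\mathcal R}$ is normal, the image is exactly $(\tilde I^k)_{nk}$.

The resulting surjection $\tilde{\mathbb F}^k_0\to\tilde I^k$ kills the image of $\tilde{\mathbb F}^k_1$, because $\iota(x)\in M_x$. As $H_0$ is torsion-free of rank one, $H_0(\tilde{\mathbb F}^k)=\tilde I^k$.

**The section.** Let $x\in\operatorname{Spec}S$ and $\mu=\mu(x)$.

Suppose first that $\mu<r$. By Lemma 3, $E$ divides $\gcd(Z,F)$ on the zero scheme of $x$ in $Y$. That scheme therefore has dimension at most $N-1-\mu$, while such $x$ have codimension at least $N-\mu$. This is what $(\ast)$ requires.

Suppose next that $\mu\ge r$. We claim that
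$$R\rho_*\operatorname{Kos}(\overline W|_Y,x)\cong\operatorname{Kos}(W,x). \tag{10}$$
On $\mathbb P$, put $Q=(A_N/KF)^*\otimes\mathcal O(-1)$. Consider the cosection of $W\oplus Q$ given by $x\circ\phi$ and by the equations of $Y$. It kills the image of
$$A_h\otimes\mathcal O(-1)\to W\oplus Q,\qquad g\otimes\psi\mapsto\big(g\psi,\ -x(g\,\cdot\,)\otimes\psi\big).$$
So it descends to the cokernel $Q'$.

Both components of the displayed map are subbundle inclusions; for the second, this is the hypothesis $\mu>h$. Hence there are exact sequences
$$0\to Q\to Q'\to\overline W\to0,\qquad 0\to W\to Q'\to\mathcal O(-1)^{b-1}\to0 .$$
The first gives $\operatorname{Kos}(Q')\simeq\operatorname{Kos}(\overline W|_Y,x)$, because the cosection of $Q$ is regular. The second filters $\operatorname{Kos}(Q')$. The first piece is $\operatorname{Kos}(W,x)$, and the others are sums of its shifts twisted by $\mathcal O(-j)$, for $1\le j\le b-1$. These twists are killed by $R\rho_*$, which proves (10).

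Thus, when $\mu\ge r$, the fibers of $\mathbb F^k$ and $\tilde{\mathbb F}^k$ have the same homology. Lemma 3(a),(b) now completes the verification of $(\ast)$ for $\mathbb F^k$.

Lemma 3(b) also shows that $\Omega$ meets $\operatorname{Spec}S$, so $H_0(\mathbb F^k)$ has rank one. It is a torsion-free quotient of $\tilde I^k\otimes S$, because $\tilde{\mathsf T}_0\to\mathsf T_0$ is surjective. The only such quotient of rank one is $I^k$. ∎

## 6. Proof of Theorem A

**(1)** The resolution $\mathbb F^k$ is linear. Its ranks are
$$\sum_l(-1)^l\binom Nl\,\chi\big(\mathbb P,(\wedge^i\overline W)(-l)\otimes L^k\big),$$
and this expression does not involve $F$.

**(2)** By Proposition 5, $\mathsf T_0=\mathcal F$ and $\mathcal R=\operatorname{coker}(S\otimes\mathsf T_1\to S\otimes\mathcal F)$. The module $\tilde{\mathsf T}_1=\ker(\tilde S_1\otimes\tilde{\mathcal F}\to\tilde{\mathcal R})$ is generated in degree $k=1$, by Theorem 0. So is its quotient $\mathsf T_1$. Hence $I$ is of fiber type.

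**(3)** Since higher cohomology vanishes for $k\ge0$, the higher direct images of $\wedge^i\overline W|_Y$ on $\operatorname{Proj}\mathsf P$ vanish. Consequently $H^0_{\mathsf P_+}(\mathsf T_i)=0$, and
$$H^{q+1}_{\mathsf P_+}(\mathsf T_i)=\bigoplus_{k<0}H^q(Y,\wedge^i\overline W\otimes L^k)\qquad(q\ge0).$$
The analogous statements hold for $\tilde{\mathsf T}_i$. By (6) and Proposition 4, the map $H^{q}_{\mathsf P_+}(\tilde{\mathsf T}_i)\to H^{q}_{\mathsf P_+}(\mathsf T_i)$ is surjective for $q<N$. Therefore
$$\operatorname{depth}\mathsf T_i\ge\min(\operatorname{depth}\tilde{\mathsf T}_i,\ N). \tag{11}$$
For $i=0$, Theorem 0 gives $\operatorname{depth}\mathcal F\ge\min(\dim\tilde{\mathcal F},N)\ge\dim\mathcal F$. So $\mathcal F$ is Cohen–Macaulay.

Next, $\operatorname{Tor}^S_i(\mathcal R,K)=\mathsf T_i$ lies in $x$-degree $i$ for the standard bigrading. So the spectral sequence
$$\operatorname{Tor}^{\mathsf P}_j(\mathsf T_i,K)\Rightarrow\operatorname{Tor}^{S\otimes\mathsf P}_{i+j}(\mathcal R,K)$$
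degenerates. The Auslander–Buchsbaum formula gives
$$\operatorname{depth}\mathcal R=\dim S+\min_i(\operatorname{depth}\mathsf T_i-i).$$
The same formula for the Cohen–Macaulay ring $\tilde{\mathcal R}$ gives $\operatorname{depth}\tilde{\mathsf T}_i\ge i+1$. Since $\mathsf T_i=0$ for $i\ge N$, (11) gives $\operatorname{depth}\mathsf T_i\ge i+1$ for all $i$. Hence $\operatorname{depth}\mathcal R\ge N+1=\dim\mathcal R$.

**(4)** The ring $\tilde{\mathcal F}$ is defined by quadrics, and the kernel of $\tilde{\mathcal F}\to\mathcal F$ is $J=\bigoplus_{k\ge0}H^0(\mathcal G_0\otimes L^k)$. So it suffices to show that $\mathsf P_1J_k=J_{k+1}$ for $k\ge n-r+1$.

Tensor $\mathcal G_0\otimes L^k$ with the exact complex
$$0\to\operatorname{Sym}^nU\to\dots\to\wedge^{n-1}A_{m-1}\otimes U\to\wedge^nA_{m-1}\otimes\mathcal O\to L\to0 .$$
It suffices that $H^j(\mathcal G_0\otimes L^k\otimes\operatorname{Sym}^jU)=0$ for $1\le j\le n$. By (7), $\mathcal G_0$ is an iterated extension of copies of $\mathcal D_r^{-1}\otimes\operatorname{Sym}^vB[v]$, for $0\le v\le h$. So it is enough to prove
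$$H^w(M,\mathcal B)=0,\qquad \mathcal B=L^k\mathcal D_r^{-1}\otimes\operatorname{Sym}^vB\otimes\operatorname{Sym}^jU,\qquad w=v+j\le n+r-1 .$$

Write one factor $U$ as $L^{-1}\otimes\wedge^{c-1}U^*$ and use (1). On $X'$, this makes $\mathcal B[w-1]$ a direct summand of
$$L^{k-1}\mathcal D_{r+c-1}^{-1}\otimes\mathcal H_N^{\otimes v}\otimes\mathcal H_{m-1}^{\otimes(j-1)}\otimes\mathcal H_{n-1}^{\otimes(c-1)}.$$
By the last statement of Proposition 2, $H^w(X',\mathcal B)^G=0$. It remains to verify (4) with $q=w+1$ on the strata of type II. For the stratum $\phi=0$ this is clear, since $\eta=D+2>w+1$.

For the stratum with $e$ zeros, $[\Sigma^0/G^0]=[(A_e\setminus0)/\mathbb G_m^2]$. Let $\xi$ and $\tau$ be the characters by which $\mathbb G_m^2$ acts on the summands $\mathcal O(e)$ and $\mathcal O(D-e)$ of $\mathcal V$. The invariant cohomology of $\xi^y\tau^z$ is $H^*(\mathbb P^e,\mathcal O(y))$ if $z=0$, and zero otherwise. The factors in (4) are as follows.

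- $\mathcal D_j=\xi^{D-j-e}\tau^{e-j}$.
- $B$ and $U$ are sums of copies of $\xi^{-1}$ and $\tau^{-1}$. If $e=n$, then $\tau^{-1}$ does not occur in $U$.
- $(X^+)^*$, $(\mathfrak g^+)^*$ and $\mathfrak g^-$ are sums of copies of $\tau\xi^{-1}$.
- $X^-$ consists of copies of $\tau\xi^{-1}$ and $D-e+1$ copies of $\tau$. Hence $\det\mathcal N=\xi^{D+1-2e}\tau^e$.

Resolve $\operatorname{Sym}^a\mathcal N$ using $\mathfrak g^-\to X^-$. The bundle in (4) then has a finite left resolution by sums of characters $\xi^y\tau^z$ with
$$z=k(e-n)+r-w'+a+a'+i,\qquad y+z\ge kc+2r+1-e-w\ge3-e .$$
Here $w'\le w$ counts the factors $\tau^{-1}$ coming from $B$ and $U$. The inequality shows that none of these characters has higher invariant cohomology.

Suppose that $z=0$ occurs. Then $e>n$, since $e=n$ would force $w'\le v<r$. Hence $k(e-n)\ge k+e-n-1\ge e-r$, and so $i\le w-e$. The degree $w+1-e-i$ in (4) is therefore positive, and (4) holds. ∎

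**Remark.** Let $r=n-1$, so that $N=m$. For squarefree $F$, evaluate at the roots of $F$. After column operations, $H$ becomes an $n\times m$ Vandermonde matrix times a diagonal matrix of variables. Then $I$ is generated by all squarefree monomials of degree $n$. By (1), for every $F$ the powers of $I$ have the same Betti numbers as the powers of this monomial ideal. In particular, $e(\mathcal F)$ is the normalized volume of a hypersimplex, an Eulerian number. For $m=n+2$ this explains the value $2^{n+1}-n-2$ found in [ALMSS].

## 7. Proof of Theorem B

Let $m=n+2$ and $p=n-r\ge1$, so that $b=2p+2$. On $\mathbb G=\operatorname{Gr}(2,A_{n+1})$, with tautological subbundle $U$, let $Y'$ be the scheme defined by the maximal minors of the multiplication map
$$U\otimes A_p\to A_N/KF. \tag{12}$$
Its expected codimension is $N-b+1=r$.

**The homogeneous coordinate ring of $Y'$ is $\mathcal F$.** Let $\mathbb G^\circ$ be the open set of pencils whose gcd has degree less than $n$. It is identified with the open subset of $M$ where $\mathcal E\cong\mathcal O(-n-1)^2$, and there $B=U\otimes A_p$. So $Y'\cap\mathbb G^\circ$ lies in $\rho(Y)$. The complement of $\mathbb G^\circ$ has dimension $n<N-1$.

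Thus $\dim Y'\le N-1=2n-r$, and $Y'$ has the expected codimension. It is Cohen–Macaulay, and $\mathcal O_{Y'}$ has an Eagon–Northcott resolution with terms
$$E_0=\mathcal O,\qquad E_{v+1}=\big(\operatorname{Sym}^v(U\otimes A_p)\otimes\mathcal O(-p-1)\big)^{\oplus\binom N{r-1-v}}\quad(0\le v\le r-1).$$
On $\mathbb G^\circ$, this complex is the direct image of the Koszul complex of $Y$, so $\rho_*\mathcal O_Y=\mathcal O_{Y'}$ there.

A form that is zero in $\mathcal F=\mathsf T_0$ therefore vanishes on $Y'\cap\mathbb G^\circ$. It then vanishes on $Y'$, because $Y'$ is unmixed.

Conversely, let $x\in\Omega\cap\operatorname{Spec}S$. Then $\iota(x)\in\rho(Y)$, so the pencil $\ker H(x)$ lies in $Y'$ if it lies in $\mathbb G^\circ$. Otherwise it has a linear syzygy, and again lies in $Y'$. So a form vanishing on $Y'$ is a relation among the minors.

**Equations.** By Bott's theorem [We, Chapter 4], a Schur functor $\mathbb S_{(\alpha,\beta)}U$ with $n\ge\alpha\ge\beta$ has no higher cohomology, and it has sections exactly when $\alpha\le0$.

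By Cauchy's formula, the summands of $E_{v+1}(k)$ have $\alpha=p+1+\lambda_1-k$, where $\lambda$ is a partition of $v$ with at most two parts. So $\alpha\le n$ for $k\ge0$, and taking sections preserves exactness.

Hence the ideal of $Y'$ in the Plücker ring is generated by the $\binom N{r-1}$ maximal minors of (12), which have degree $p+1$. They are linearly independent, since $E_2(p+1)$ has no sections. As $p+1\ge2$, the Plücker quadrics remain minimal generators.

Let $F=z_1^N$. The Plücker coordinates of $\ker H$ are $(-1)^{i+j}T_{ij}$, up to a common sign. So $\gamma_u$ is the second exterior power of (12) on the summand $U\otimes z_0^{p-u}z_1^u$. The maximal minors are therefore the coordinates of $\gamma_0\wedge\dots\wedge\gamma_p$.

**Multiplicity.** Let $u_1,u_2$ be the Chern roots of $U^*$. By Porteous's formula, $[Y']$ is the degree $r$ part of $((1-u_1)(1-u_2))^{-p-1}$. The integral of a class $f$ over $\mathbb G$ is the coefficient of $u_1^{n+1}u_2^n$ in $(u_1-u_2)f$. Hence
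$$e(\mathcal F)=\sum_{i=0}^r\binom{p+i}p\binom{n-i}p\left[\binom{2n-r}{n-i}-\binom{2n-r}{n+1-i}\right].$$
The bracket equals $\binom{2n-r}{n-i}\frac{r+1-2i}{n+1-i}$, which gives the stated formula.

**The $a$-invariant.** We must find the least $k$ with $H^0(\omega_{Y'}(k))\ne0$. The sheaf $\omega_{Y'}(k)$ is resolved by $E_\bullet^*(k-n-2)$, with $E_r^*$ in degree zero.

For $1\le k\le n+1$, the term $\mathcal O(k-n-2)$ has no cohomology. The other terms are sums of bundles $\mathbb S_\lambda U^*\otimes\mathbb S_\lambda A_p^*\otimes\mathcal O(k-r-1)$ with $|\lambda|\le r-1$. These have no higher cohomology, and they have sections exactly when $\lambda_2\ge r+1-k$.

Put $t=\lfloor(r-1)/2\rfloor$ and $k_0=r+1-t=\lfloor r/2\rfloor+2$. There are no sections for $k<k_0$. At $k_0$,
$$h^0(\omega_{Y'}(k_0))=\begin{cases}\dim\mathbb S_{(t,t)}A_p,& r\text{ odd},\\ (n+2)\dim\mathbb S_{(t+1,t)}A_p-N\dim\mathbb S_{(t,t)}A_p,& r\text{ even}.\end{cases}$$
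The first number is positive because $\dim A_p\ge2$. The second is positive because $2(n+2)>N$ and, by the hook-content formula,
$$\frac{\dim\mathbb S_{(t+1,t)}A_p}{\dim\mathbb S_{(t,t)}A_p}=\frac{2(p+1+t)}{t+2}\ge2 .$$
So $a(\mathcal F)=-k_0$. Since $\mathcal F$ is Cohen–Macaulay of dimension $N$,
$$\operatorname{reg}\mathcal F=N-k_0=2n-1-\lfloor3r/2\rfloor.\qquad∎$$
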